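\documentclass[letterpaper,reqno,11pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diag}{\mathsf{diag}}
\DeclareMathOperator{\disc}{\mathsf{disc}}
\DeclareMathOperator{\herdisc}{\mathsf{herdisc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Bicriteria Guarantees Do Not Transfer\\ from Unit Demands to General Demands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Column-restricted packing generalizes demand matching and unsplittable flow on a tree. Each item has a demand and a weight, and it places its demand on every row of a $\{0,1\}$-matrix in which it appears. When every demand fits in every row, the integrality gap with general demands is known to be at most a constant times the gap with unit demands. We ask whether the same principle holds for bicriteria guarantees. If the LP optimum can always be reached with additive violation $\beta$ under unit demands, can it be reached with violation $O(\beta + 1)$ times the maximum demand in general?

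We show that the answer is no. There are $\{0,1\}$-matrices with $n$ columns for which general demands increase the necessary violation by a factor $\Omega((\log n/\log\log n)^{1/4})$. The hereditary discrepancy of a set system can grow by the same factor when its elements receive nearly equal sizes.

We complement this with an $O(\log n)$ upper bound, and we determine how close to uniform the demands must be for the principle to hold. For demands in $[1, 1+\varepsilon]$, the worst-case loss is bounded if and only if $\varepsilon \leq n^{-\Omega(1)}$.
\end{abstract}

\section{Introduction}

We study the \textsc{Column-Restricted Packing Integer Program} (\textsc{CR-PIP}) problem of Kolliopoulos and Stein \cite{KS}. An instance consists of a matrix $A \in \{0,1\}^{m \times n}$, \emph{capacities} $b \in \RR_{\geq 0}^m$, \emph{demands} $d \in \RR_{>0}^n$, and \emph{weights} $w \in \RR_{\geq 0}^n$. The columns are called \emph{items}, and we identify each row with a set of items.\footnote{For a vector $z$ indexed by items and a set $X$ of items, $z(X)$ stands for $\sum_{j \in X} z_j$. We write $\one$ for an all-ones vector, and $d_{\min}$, $d_{\max}$, $b_{\min}$ for the extreme entries of $d$ and $b$.} One seeks a best integral solution of
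\begin{equation} \label{eq:lp}
    \max\left\{ w^\T x : A \diag(d)\, x \leq b,\ x \in [0,1]^n \right\}. \tag{CR-LP}
\end{equation}
When $A$ is the incidence matrix of a graph, this is the \textsc{Demand Matching} problem of Shepherd and Vetta \cite{SV}. A general $A$ gives demand matching in a hypergraph. When the columns are paths of a tree, we obtain \textsc{Multicommodity Demand Flow on a Tree} \cite{CMS}.

The case $d = \one$ is usually much better understood, so it is useful to know which guarantees carry over from it. Multiplicative guarantees do. Chekuri, Mydlarz, and Shepherd \cite{CMS}, refining \cite{KS}, showed that for instances with $d_{\max} \leq b_{\min}$ the integrality gap is at most $11.542$ times the worst unit-demand gap of the same matrix.

This paper concerns additive guarantees. Let $\beta(A,d)$ be the least $\beta \geq 0$ such that, for all $b$ and $w$, some $y \in \{0,1\}^n$ has weight at least the optimum of \eqref{eq:lp} and satisfies
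$$ A \diag(d)\, y \leq b + \beta d_{\max} \one. $$
Thus $\beta(A,d)$ is the best $\beta$ for which $(1,\beta)$-bicriteria solutions exist with respect to \eqref{eq:lp}. Pan and Goemans \cite{PG} showed that the right value for \textsc{Demand Matching} is $4/3$, provided each edge fits on its own. For trees with unit demands and integer capacities, K\"onemann, Parekh, and Pritchard \cite{KPP} obtained the value $2$. The additive counterpart of the theorem of \cite{CMS} would be the inequality
\begin{equation} \label{eq:transfer}
    \beta(A,d) \leq C\,(\beta(A,\one) + 1) \qquad \text{for all $A$ and $d$},
\end{equation}
with an absolute constant $C$. It holds when all demands are powers of two, since each demand value can then be rounded separately. In full generality it would give violation $O(d_{\max})$ on trees and on all totally unimodular matrices.

\subsection{Main Contribution}

We prove that \eqref{eq:transfer} is false, and we bound the extent to which it fails. Table~\ref{tab:summary} lists the results.

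\begin{table}[ht]
    \centering
    \begin{tabular}{c|c|c}
        Guarantee & Demands & Worst-case loss relative to unit demands \\
        \hline\hline
        integrality gap & $d_{\max} \leq b_{\min}$ & at most $11.542$ \cite{CMS} \\
        \hline
        additive violation & arbitrary & $\Omega((\log n/\log\log n)^{1/4})$ (Thm.~\ref{thm:main}) \\
        & & $O(\log n)$ (Thm.~\ref{thm:upper}) \\
        \hline
        additive violation & in $[1,1+\varepsilon]$ & bounded iff $\varepsilon \leq n^{-\Omega(1)}$ (Cor.~\ref{cor:threshold})
    \end{tabular}
    \caption{The cost of passing from unit demands to general demands on a matrix with $n$ columns. In the additive rows, the loss is the ratio $\beta(A,d)/(\beta(A,\one)+1)$.}
    \label{tab:summary}
\end{table}

\subsubsection{A Polylogarithmic Separation}

Our main result is the following.

\begin{theorem} \label{thm:main}
    There are constants $c, C > 0$ with the following property. For every sufficiently large integer $L$ and every $\varepsilon \in (0,1]$, there are a $\{0,1\}$-matrix $A$ with $n \leq (L^L/\varepsilon)^{CL}$ columns and at most $2n^2$ rows, and demands $d \in [1,1+\varepsilon]^n$, such that
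    $$ \beta(A,d) \geq c\sqrt{L}\,(\beta(A,\one)+1). $$
    The violation is forced by an instance with $w = d$ and $d_{\max} \leq b_{\min}$. In particular, the ratio $\beta(A,d)/(\beta(A,\one)+1)$ is $\Omega((\log n/\log\log n)^{1/4})$ for infinitely many $n$.
\end{theorem}

The separation already holds without weights or capacities. A \emph{coloring} of a set $S$ of items is a vector $\chi$ with entries $\pm 1$ on $S$ and $0$ elsewhere. For a matrix $M$, the \emph{discrepancy} $\disc(M)$ is the minimum of $\|M\chi\|_\infty$ over colorings of all items. The \emph{hereditary discrepancy} $\herdisc(M)$ is the maximum over $S$ of the same minimum over colorings of $S$.

\begin{theorem} \label{thm:disc}
    The matrices and demands in Theorem~\ref{thm:main} also satisfy
    $$ \disc(A\diag(d)) \geq c\sqrt{L}\,\herdisc(A). $$
\end{theorem}

Some care is needed in any such construction. The unit-demand problem must be easy on \emph{every} subset of the items, and this includes any subset whose demands are equal. So the obstruction must be invisible inside each demand class. Moreover, convex constraints do not distinguish the two problems, because scaling the columns is only a change of variables.

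Our obstruction is parity. The items are the leaves of a forest of depth $L$ in which every node has an odd number of leaves below it. For each node, a suitable average of rows measures the sum of $z_j/d_j$ over its leaves. If $z = \diag(d)\chi$, this sum is an odd integer, so each of the $L$ levels contributes to the error. If $z = \chi$, the coefficients $1/d_j$ are slightly unequal, and a few \emph{helper} items can cancel the sum. A subset of the items can deprive a node of its helpers only by emptying a proportional share of its children. For this reason the total unit-demand cost of all levels is $O(1)$.

The main difficulty is that the rows must be $\{0,1\}$-valued. Each such row has a parity of its own, which would again cost $\Omega(1)$ per level. We dilute this cost by letting each row span many trees and by giving it private helpers. Further rows control the averages of these helpers, so that they are useless under the demands $d$. The construction is carried out for a mean-square error, which a random matrix then converts to a maximum error.

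\subsubsection{An Upper Bound and the Threshold for Nearly Uniform Demands}

The loss is never more than logarithmic, and it shrinks as the demands approach one another.

\begin{theorem} \label{thm:upper}
    Let $A$ be a $\{0,1\}$-matrix with $n \geq 3$ columns. For all demands $d$,
    $$ \beta(A,d) \leq 2\lceil 5\log_2 n\rceil\, \beta(A,\one) + 3. $$
    If $d_{\max} \leq (1+\varepsilon) d_{\min}$ for some $\varepsilon \in (0,1/2]$, then
    $$ \beta(A,d) \leq \left\lceil \frac{5\log n}{\log(1/\varepsilon)} \right\rceil \beta(A,\one) + 3. $$
\end{theorem}

\begin{corollary} \label{cor:threshold}
    Let $\varepsilon_n \in (0,1/2]$. Let $T_n$ be the supremum of $\beta(A,d)/(\beta(A,\one)+1)$ over $\{0,1\}$-matrices with at most $n$ columns and demands in $[1,1+\varepsilon_n]$. Then $T_n$ is bounded if and only if $\log(1/\varepsilon_n) = \Omega(\log n)$.
\end{corollary}

Two questions are left open. We do not determine the exact order of the loss for arbitrary demands. Also, the unit-demand guarantee that we prove for our matrices is polynomial in $n$, so we do not decide whether violation $O(d_{\max})$ suffices on trees or on totally unimodular matrices. Theorem~\ref{thm:main} shows that such a bound cannot come from a reduction that loses only a constant factor and applies to every matrix.

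\subsection{Further Relevant Work}

The best-known question about adding demands to an integral system concerns single-source unsplittable flow. Dinitz, Garg, and Goemans \cite{DGG} rounded any fractional flow with violation $d_{\max}$, and Goemans conjectured that the cost can be preserved as well. Skutella \cite{Sku} proved this for demands that divide one another. The conjecture was recently disproved by Rybin, as reported in \cite{BLRT}. To our knowledge, the version with violation $O(d_{\max})$ is still open. It holds in planar graphs by a theorem of Traub, Vargas Koch, and Zenklusen \cite{TVZ}. Inequality \eqref{eq:transfer} is the analogous statement for packing problems on an arbitrary matrix.

On the multiplicative side, Goemans and Pan \cite{GP} recently broke the factor $3$ for \textsc{Demand Matching}, and Harb \cite{Harb} improved the unit-demand integrality gap on trees.

Several of our ingredients come from discrepancy theory. The passage from colorings to LP rounding is due to Lov\'asz, Spencer, and Vesztergombi \cite{LSV}. Parity at every level of a tree is the mechanism behind the three-permutation lower bound of Newman, Neiman, and Nikolov \cite{NNN}. The accumulation of small obstructions over many scales goes back to examples of Kannan and Lov\'asz \cite{KL}. The two-sided bound $\herdisc(A\diag(d)) = O(d_{\max}\log n)\herdisc(A)$ follows from the volumetric characterization of Dadush, Nikolov, Talwar, and Tomczak-Jaegermann \cite{DNTT}. The first part of Theorem~\ref{thm:upper} is a one-sided analogue of that bound. We know of no earlier superconstant lower bound in either setting.

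\subsection{Organization of This Paper}

Section~\ref{sec:forest} defines the forest and a quadratic form on its leaves, and shows that the form is large under the demands $d$. Section~\ref{sec:unit} shows that it is small under unit demands on every subset. Section~\ref{sec:amplify} turns the form into a matrix and proves Theorems~\ref{thm:main} and~\ref{thm:disc}. Section~\ref{sec:upper} proves Theorem~\ref{thm:upper} and Corollary~\ref{cor:threshold}.

\section{Demands on a Forest} \label{sec:forest}

Fix a large integer $L$ and $\varepsilon \in (0,1]$. All constants hidden in $O(\cdot)$ are absolute. Let $P$ be the power of two with $L^5 \leq P < 2L^5$. For $\ell \in [L]$, put
$$ B := P-1, \qquad g := PL, \qquad \Theta_\ell := L^{5+\ell}\lceil 1/\varepsilon\rceil, \qquad \sigma_\ell := \frac{1}{P\Theta_\ell}. $$

\paragraph{Patterns.} Identify $[B]$ with the nonzero vectors of $\mathbb{F}_2^{\log_2 P}$. Each vector $a$ of this space defines a \emph{pattern} $\{k \in [B] : a^\T k = 1\}$, so there are $P$ patterns. For a uniformly random pattern $\pi$, the events $k \in \pi$ are pairwise independent and have probability $1/2$. Hence, for all real $f_1, \ldots, f_B$,
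\begin{equation} \label{eq:pattern}
    \EE_\pi \Big(\sum_{k \in \pi} f_k\Big)^2 = \frac14\Big(\sum_k f_k\Big)^2 + \frac14\sum_k f_k^2 \geq \frac14 \sum_k f_k^2.
\end{equation}

\paragraph{The forest.} Take $B$ copies of a rooted tree with levels $1, \ldots, L+1$. The leaves, at level $L+1$, are the items. We identify each node with the set of items below it. A node of the original tree is called a \emph{site}, and the copies of a site $u$ are $u^1, \ldots, u^B$.

A node $v$ at level $\ell \leq L$ has $P\Theta_\ell$ \emph{cells} $(\pi,\theta)$, where $\pi$ is a pattern and $\theta \in [\Theta_\ell]$. Each cell owns $g$ \emph{heavy} children and $g$ \emph{light} children of $v$. One further child belongs to no cell. So $v$ has $c_\ell := 2gP\Theta_\ell + 1$ children, and \emph{every node contains an odd number of items}.

Let $H(v,\pi,\theta)$ and $G(v,\pi,\theta)$ be the sets of items below the heavy and the light children of a cell. Let $H(v,\pi)$ and $G(v,\pi)$ be their unions over $\theta$. Let $H_\ell$ be the union of all heavy children of all nodes at level $\ell$. We write $N_\ell$ for the number of nodes at level $\ell$. The number of items is $n_0 := N_{L+1} \leq (L^L/\varepsilon)^{O(L)}$.

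The demands are defined by
\begin{equation} \label{eq:demands}
    \frac{1}{d_j} := 1 - \sum_{\ell \,:\, j \in H_\ell} \sigma_\ell.
\end{equation}
Since $\sum_\ell \sigma_\ell \leq 2\varepsilon/L^{11}$, they lie in $[1,1+\varepsilon]$.

\paragraph{The quadratic form.} For a site $u$ at level $\ell \leq L$, patterns $\pi$ and $\alpha$, and $\theta \in [\Theta_\ell]$, define the sets
$$ X(u,\pi,\theta) := \bigcup_{k \in \pi} \big(u^k \setminus H(u^k,\pi,\theta)\big), \qquad Z(u,\pi,\alpha) := \bigcup_{k \in \pi} \big(H(u^k,\alpha) \cup G(u^k,\pi)\big). $$
Below, $\EE_\ell$ denotes the average over independent uniform choices of a site $u$ at level $\ell$, a node $v$ at level $\ell$, patterns $\pi$ and $\alpha$, and $\theta \in [\Theta_\ell]$. For $z \in \RR^{n_0}$, let
\begin{align*}
    Q^1_\ell(z) &:= \frac1B\, \EE_\ell\, z(X(u,\pi,\theta))^2, \\
    Q^2_\ell(z) &:= \frac{1}{B\Theta_\ell^2}\, \EE_\ell \left[ z(Z(u,\pi,\pi))^2 + z(Z(u,\pi,\alpha))^2 \right], \\
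    Q^3_\ell(z) &:= \EE_\ell \Big[ \frac1L\, z(v)^2 + L\sum_{i=\ell+1}^L \sigma_i^2\, z(v \cap H_i)^2 \Big],
\end{align*}
and let $Q := \sum_{\ell=1}^L (Q^1_\ell + Q^2_\ell + Q^3_\ell)$. Thus $Q(z)$ is a nonnegative combination of squares $z(Y)^2$ of sums over sets $Y$ of items. Its coefficients add up to at most $3L/B + 1 + L^2\sum_i\sigma_i^2 \leq 2$.

\begin{lemma} \label{lem:hard}
    Every coloring $\chi$ of all $n_0$ items satisfies $Q(\diag(d)\chi) \geq L/36$.
\end{lemma}

\begin{proof}
    Let $z := \diag(d)\chi$ and fix $\ell \in [L]$. For a node $v$ at level $\ell$, put $f(v) := z(v) - \sigma_\ell\, z(v \cap H_\ell)$. For $i < \ell$, the node $v$ is either contained in $H_i$ or disjoint from it. So \eqref{eq:demands} gives
    $$ \chi(v) = \sum_{j \in v} \frac{z_j}{d_j} = f(v) - \gamma_v\, z(v) - \sum_{i > \ell} \sigma_i\, z(v \cap H_i) $$
    for some $0 \leq \gamma_v \leq \sum_i \sigma_i \leq L^{-1/2}$. Since $|v|$ is odd, $\chi(v)^2 \geq 1$. By the Cauchy--Schwarz inequality,
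    \begin{equation} \label{eq:odd}
        1 \leq 3\,\EE_\ell f(v)^2 + 3Q^3_\ell(z).
    \end{equation}

    Next, $f(v) = z(v) - \Theta_\ell^{-1}\,\EE_\alpha z(H(v,\alpha))$. For every site $u$ at level $\ell$ and every pattern $\pi$, it follows that
    $$ \sum_{k \in \pi} f(u^k) = \EE_\theta\, z(X(u,\pi,\theta)) + \frac{z(Z(u,\pi,\pi))}{\Theta_\ell} - \frac{\EE_\alpha\, z(Z(u,\pi,\alpha))}{\Theta_\ell}. $$
    Here the light sets cancel between the last two terms. Square this identity, divide by $B$, and average over $u$ and $\pi$. By \eqref{eq:pattern} on the left and Cauchy--Schwarz on the right,
    $$ \tfrac14\, \EE_\ell f(v)^2 \leq 3\,\big(Q^1_\ell(z) + Q^2_\ell(z)\big). $$
    Together with \eqref{eq:odd}, this gives $Q^1_\ell(z) + Q^2_\ell(z) + Q^3_\ell(z) \geq 1/36$. Summing over $\ell$ finishes the proof.
\end{proof}

\section{Unit Demands on the Forest} \label{sec:unit}

This section proves that, with unit demands, the $L$ levels together cost no more than a constant.

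\begin{lemma} \label{lem:easy}
    There is an absolute constant $C_0$ such that every set $S$ of items has a coloring $\chi$ with $Q(\chi) \leq C_0$.
\end{lemma}

Fix $S$. We first group its items into pairs, then construct a fractional coloring, and finally round it. All vectors in this section vanish outside $S$.

\subsection{Helpers and Base Pairs}

A cell $(\pi,\theta)$ of a node $v$ is \emph{rich} if each of $H(v,\pi,\theta)$ and $G(v,\pi,\theta)$ contains at least two items of $S$. Otherwise it is \emph{poor}. Let $p_\ell$ be the probability that, for a uniform node $v$ at level $\ell$ and a uniform cell of $v$, the node meets $S$ and the cell is poor.

\begin{lemma} \label{lem:poor}
    We have $\sum_{\ell=1}^L p_\ell \leq 3$.
\end{lemma}

\begin{proof}
    Let $\rho_\ell$ be the fraction of the nodes at level $\ell$ that meet $S$. A poor cell owns at least $g-1$ children that are disjoint from $S$. Since $(g-1)P\Theta_\ell/c_\ell \geq 1/3$, we get $\rho_{\ell+1} \leq \rho_\ell - p_\ell/3$. Now sum over $\ell$.
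\end{proof}

We choose \emph{helpers} level by level, starting from the roots. A helper in a node $v$ that was chosen at a proper ancestor of $v$ is \emph{inherited} by $v$. A node is \emph{dirty} if it inherits a helper, and \emph{clean} otherwise. In each rich cell $(\pi,\theta)$ of each clean node $v$, we choose two disjoint \emph{helper pairs}. Each pair consists of an item of $S \cap H(v,\pi,\theta)$ and an item of $S \cap G(v,\pi,\theta)$. These are the \emph{own} helpers of $v$. Dirty nodes have no own helpers.

\begin{lemma} \label{lem:dirty}
    Every node inherits at most two helpers. At each level, at most a $4/g$ fraction of the nodes are dirty.
\end{lemma}

\begin{proof}
    Suppose that $v$ inherits a helper chosen at $v'$. Then $v'$ is clean, and all nodes strictly between $v'$ and $v$ are dirty. So all helpers inherited by $v$ were chosen at $v'$, and they lie in a single child of $v'$. Hence there are at most two of them. The number of helpers chosen at levels $i < \ell$ is at most $\sum_{i<\ell} 4P\Theta_i N_i \leq \sum_{i<\ell} 2N_{i+1}/g \leq 4N_\ell/g$.
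\end{proof}

The remaining items of $S$ are \emph{base items}. Let $\mathcal L$ be the laminar family consisting of all nodes and all sets $H(v,\pi,\theta)$, $H(v,\pi)$, and $G(v,\pi)$. Process $\mathcal L$ from small sets to large ones. In each set, pair up the base items that are still unpaired, leaving at most one. This produces the \emph{base pairs}, and leaves at most one unpaired base item in each tree.

A base item of $Y \in \mathcal L$ is \emph{exposed in $Y$} if it has no partner in $Y$. By construction, at most one item is exposed in each $Y \in \mathcal L$. The \emph{home} of a base pair is the smallest node containing both of its items.

Call a vector $y$ \emph{paired} if it takes opposite values on the two items of every base pair and of every helper pair. Let $v$ be a node at level at most $L$, and let $Y \in \mathcal L$ be $v$ or one of the sets $H(v,\cdot,\cdot)$, $H(v,\cdot)$, $G(v,\cdot)$. A helper pair chosen below $v$ lies in a single child of $v$. So for a paired vector $y$,
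\begin{equation} \label{eq:three}
    y(Y) = y(\text{exposed item of } Y) + y(\text{own helpers of $v$ in } Y) + y(\text{inherited helpers of $v$ in } Y).
\end{equation}
The middle term vanishes when $Y = v$. In particular, $|y(v)| \leq 3$ if $\|y\|_\infty \leq 1$.

\subsection{A Fractional Coloring}

Let $e_j$ be the unit vector of item $j$. For a cell $\kappa$ of a node, put $\psi(\kappa) := \frac12\sum (e_h - e_{h'})$. The sum runs over the helper pairs $(h,h')$ of the cell, with $h$ the heavy item, and is zero if there are none. Let $\psi(v)$ be the sum of $\psi(\kappa)$ over the cells of $v$, and let $\psi(v) := 0$ for a leaf.

Consider a base pair with home $p$, and let $j$ be one of its items. Let $v_j$ be the child of $p$ that contains $j$. Let $\kappa_j$ be the cell of $p$ whose heavy set contains $j$, and read $\psi(\kappa_j)$ as $0$ if there is no such cell. Put
$$ \varphi(j) := e_j + \psi(v_j) - \psi(\kappa_j). $$
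The \emph{vector of the pair} $(j,j')$ is $\varphi(j) - \varphi(j')$. It is paired and is supported in $p$.

For each node $p$, we choose coefficients in $[-1,1]$ for the base pairs with home $p$. We require that the resulting combination $x^p$ of their vectors satisfies
\begin{equation} \label{eq:classes}
    x^p(H_i) = 0 \qquad \text{for all } i \in [L].
\end{equation}
The admissible coefficients form a polytope, which contains $0$. We take a vertex of it. Then at most $L$ pairs with home $p$ have a coefficient other than $\pm 1$, and we call these pairs \emph{fractional}. Let $x$ be the sum of all vectors $x^p$, with the value $1$ added on each unpaired base item.

The vector $x$ is paired. Its value on a helper pair $(h,h')$ of a cell $(\pi,\theta)$ of $v$ is
\begin{equation} \label{eq:helper}
    x_h = -x_{h'} = (t - t')/2,
\end{equation}
where $t$ and $t'$ are as follows. If $v$ has an exposed item whose partner lies in the parent of $v$, then $t$ is the value of $x$ on that item, and otherwise $t = 0$. If $H(v,\pi,\theta)$ has an exposed item whose partner lies in $v$, then $t'$ is the value of $x$ on that item, and otherwise $t' = 0$. In particular, $\|x\|_\infty \leq 1$.

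Define the \emph{defect} of a cell by
$$ D(v,\pi,\theta) := x(v) - x(H(v,\pi,\theta)). $$

\begin{lemma} \label{lem:defect}
    We have $\sum_{\ell=1}^L \EE_\ell\, D(v,\pi,\theta)^2 = O(1)$.
\end{lemma}

\begin{proof}
    By \eqref{eq:three}, every defect has absolute value at most $6$. It is zero if $v$ is disjoint from $S$. We claim that it is also zero unless one of the following holds:
    \begin{itemize}
        \item[(a)] the cell is poor;
        \item[(b)] $v$ is dirty;
        \item[(c)] $v$ is a root, or $v$ contains the exposed item of its parent;
        \item[(d)] $H(v,\pi,\theta)$ contains the exposed item of $v$.
    \end{itemize}
    Indeed, if none of these holds, then \eqref{eq:three} and \eqref{eq:helper} give $x(v) = t$ and $x(H(v,\pi,\theta)) = t' + (t-t') = t$.

    At level $\ell$, case (a) with $v$ meeting $S$ has probability $p_\ell$, and case (b) has probability at most $4/g$. Case (c) has probability at most $1/c_{\ell-1} \leq 1/g$ for $\ell \geq 2$. Case (d) has probability at most $1/(P\Theta_\ell) \leq 1/g$. By Lemma~\ref{lem:poor}, these probabilities add up to at most $3 + 1 + 6L/g$ over all levels.
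\end{proof}

Negating $x$ on one of the $B$ trees preserves \eqref{eq:classes}, keeps $x$ paired, and negates all defects in that tree. Do this independently with probability $1/2$ for each tree. Then the quantity
\begin{equation} \label{eq:signs}
    \sum_{\ell=1}^L \frac1B\, \EE_\ell \left[ \Big(\sum_{k \in \pi} D(u^k,\pi,\theta)\Big)^2 + \Big(\sum_{k \in \pi} D(u^k,\alpha,\theta)\Big)^2 \right]
\end{equation}
has expectation at most $2\sum_\ell \EE_\ell D(v,\pi,\theta)^2$. By Lemma~\ref{lem:defect}, we may fix the signs so that \eqref{eq:signs} is $O(1)$. From now on, $x$ and $D$ refer to this choice.

\begin{lemma} \label{lem:classes}
    If $v$ is at level $\ell$ and $\ell < i \leq L$, then $|x(v \cap H_i)| \leq 4P\Theta_\ell + 3$.
\end{lemma}

\begin{proof}
    By \eqref{eq:classes}, the vectors $x^p$ with $p \subseteq v$ contribute zero. So do those with $p$ disjoint from $v$. Inside $v$, the rest of $x$ is supported on the exposed item of $v$, on its own helpers, and on its inherited helpers. These are at most $1 + 4P\Theta_\ell + 2$ items, and each contributes at most $1$ in absolute value.
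\end{proof}

\subsection{Rounding}

We use the theorem of Beck and Fiala \cite{BF} in the following form. Suppose that variables in $[-1,1]$ occur in linear forms with coefficients in $\{0,\pm1\}$, and that each variable occurs in at most $t$ forms. Then the variables can be rounded to $\pm 1$ so that every form changes by at most $2t$. Variables that already equal $\pm1$ are not changed.

We take one variable for each base pair and each helper pair, namely the value of $x$ on one of its two items. We protect the following forms:
\begin{itemize}
    \item[(F1)] the sum over $v \cap H_i$, for every node $v$ at level $\ell$ and every $i$ with $\ell < i \leq L$;
    \item[(F2)] the sum over $k \in \pi$ of the own helpers of $u^k$ in $H(u^k,\pi,\theta)$, for all $u$, $\pi$, and $\theta$;
    \item[(F3)] the sum over the own helpers of $v$ in $H(v,\pi)$, for all $v$ and $\pi$.
\end{itemize}
Each variable occurs in at most $2L^2+2$ forms. We obtain a paired coloring $\chi$ of $S$ for which every form differs from its value under $x$ by at most $5L^2$. Among the base items, only those in fractional pairs have changed.

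\begin{lemma} \label{lem:q1}
    We have $\sum_\ell Q^1_\ell(\chi) = O(1)$.
\end{lemma}

\begin{proof}
    Apply \eqref{eq:three} to $\chi - x$, and use (F2) for the own helpers. This gives
    $$ \chi(X(u,\pi,\theta)) = \sum_{k \in \pi} D(u^k,\pi,\theta) + \sum_{k \in \pi} \Delta(u^k,\pi,\theta) + O(L^2), $$
    where $\Delta(v,\pi,\theta)$ collects the changes on exposed items and on inherited helpers. We have $|\Delta| \leq 12$. Moreover, $\Delta(v,\pi,\theta) = 0$ unless $v$ is dirty, or an item of a fractional pair is exposed in $v$ or in $H(v,\pi,\theta)$.

    At most $2LN_{\ell-1}$ fractional pairs have their home above level $\ell$. Their items meet at most a $4L/c_{\ell-1} \leq 1/g$ fraction of the nodes at level $\ell$, and no node at all if $\ell = 1$. The fractional pairs with home $v$ meet at most a $2L/(P\Theta_\ell) \leq 1/g$ fraction of the cells of $v$. With Lemma~\ref{lem:dirty}, we get $\EE_\ell\, \Delta(v,\pi,\theta)^2 = O(1/g)$. By Cauchy--Schwarz,
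    $$ \frac1B\, \EE_\ell \Big(\sum_{k \in \pi} \Delta(u^k,\pi,\theta)\Big)^2 \leq B\, \EE_\ell\, \Delta(v,\pi,\theta)^2 = O(B/g) = O(1/L). $$
    The term $O(L^2)$ contributes $O(L^4/B) = O(1/L)$ to each level. The defects contribute $O(1)$ in total, by the bound on \eqref{eq:signs}.
\end{proof}

\begin{lemma} \label{lem:q2}
    We have $\sum_\ell Q^2_\ell(\chi) = O(1)$.
\end{lemma}

\begin{proof}
    Let $v$ be a node at level $\ell$. By \eqref{eq:three} and (F3), every pattern $\alpha$ satisfies
    $$ \chi(H(v,\alpha)) = x(H(v,\alpha)) + O(L^2) = \Theta_\ell\, x(v) - \sum_\theta D(v,\alpha,\theta) + O(L^2). $$
    The own helpers of $v$ cancel on $H(v,\pi) \cup G(v,\pi)$. So \eqref{eq:three} also gives $\chi(G(v,\pi)) = -\chi(H(v,\pi)) + O(1)$. Hence, for all $\pi$ and $\alpha$, including $\alpha = \pi$,
    $$ \frac{\chi(Z(u,\pi,\alpha))}{\Theta_\ell} = \EE_\theta \sum_{k \in \pi} \big(D(u^k,\pi,\theta) - D(u^k,\alpha,\theta)\big) + O\!\left(\frac{BL^2}{\Theta_\ell}\right). $$
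    By Jensen's inequality and the bound on \eqref{eq:signs}, the first term contributes $O(1)$ to $\sum_\ell Q^2_\ell(\chi)$. The second contributes $O(BL^4/\Theta_\ell^2) = O(L^{-3})$ to each level.
\end{proof}

\begin{lemma} \label{lem:q3}
    We have $\sum_\ell Q^3_\ell(\chi) = O(1)$.
\end{lemma}

\begin{proof}
    Let $v$ be a node at level $\ell$. By \eqref{eq:three}, $\chi(v)^2/L \leq 9/L$. For $i > \ell$, Lemma~\ref{lem:classes} and (F1) give $|\chi(v \cap H_i)| \leq 5P\Theta_\ell$, so $\sigma_i|\chi(v \cap H_i)| \leq 5L^{\ell-i}$. Therefore $Q^3_\ell(\chi) \leq 9/L + 25L\sum_{i>\ell} L^{2(\ell-i)} \leq 59/L$.
\end{proof}

Lemma~\ref{lem:easy} follows by adding the bounds of Lemmas~\ref{lem:q1}, \ref{lem:q2}, and~\ref{lem:q3}.

\section{From Mean Squares to Additive Violation} \label{sec:amplify}

We now replace the quadratic form by a $\{0,1\}$-matrix. The coefficients of $Q$ add up to at most $2$. So there is a random set $Y$ of items of the forest such that
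\begin{equation} \label{eq:random-set}
    \EE\, z(Y)^2 = Q(z)/4 \quad \text{for all } z, \qquad \Pr[Y = \emptyset] \geq 1/2.
\end{equation}
By Cauchy--Schwarz, the second property gives $(\EE\, z(Y))^2 \leq \frac12 \EE\, z(Y)^2$. Hence $z(Y)$ has variance at least $Q(z)/8$.

Take $R := n_0^{10}$ disjoint copies of the forest, each with the demands \eqref{eq:demands}. There are $n := n_0^{11}$ items. Let $A'$ have $R^2$ independent random rows. Each row is the union of $R$ independent copies of $Y$, one in each forest.

\begin{lemma} \label{lem:lower}
    With probability $1-o(1)$ as $L \to \infty$, we have $\disc(A'\diag(d)) = \Omega(\sqrt{LR\ln R})$.
\end{lemma}

\begin{proof}
    Fix a coloring $\chi$ of all items. An entry of $A'\diag(d)\chi$ is a sum of $R$ independent variables, each of absolute value at most $2n_0$. By Lemma~\ref{lem:hard}, its variance $s^2$ is at least $RL/288$. By the Berry--Esseen theorem, the distribution function of the standardized sum differs from the standard normal one by $O(n_0/s) = O(R^{-2/5})$.

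    Let $\lambda := \sqrt{(\ln R)/2}$. A standard normal variable exceeds $\lambda$ with probability $\Omega(R^{-1/4}/\lambda)$. Consider a deviation from the mean in the direction away from zero. It shows that the entry has absolute value at least $\lambda s$ with probability at least $R^{-1/3}$. So all $R^2$ entries are smaller than $\lambda s$ with probability at most $\exp(-R^{5/3})$. A union bound over the $2^n = 2^{R^{1.1}}$ colorings finishes the proof.
\end{proof}

For the upper bound we use the Gram--Schmidt walk of Bansal, Dadush, Garg, and Lovett \cite{BDGL}. It states that for vectors $v_1, \ldots, v_R$ of Euclidean norm at most $1$, there are random signs $\tau_1, \ldots, \tau_R$ such that $W := \sum_r \tau_r v_r$ satisfies
\begin{equation} \label{eq:gsw}
    \EE \exp(q^\T W) \leq \exp(20\|q\|_2^2) \qquad \text{for every vector } q.
\end{equation}

\begin{lemma} \label{lem:upper}
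    Let $A''$ be $A'$ with an all-ones row added. With probability $1-o(1)$ as $L \to \infty$, we have $\herdisc(A'') = O(\sqrt{R\ln R})$.
\end{lemma}

\begin{proof}
    Before sampling $A'$, fix for every set $S$ of items a coloring $\chi^r$ of its part in the $r$-th forest, as provided by Lemma~\ref{lem:easy}. For a row $U$, let $V(U) := \sum_{r=1}^R \chi^r(U)^2$. Call a row of $A'$ \emph{bad for $S$} if $V(U) > (C_0+1)R$.

    The terms of $V(U)$ are independent and lie in $[0,n_0^2]$. By \eqref{eq:random-set}, each has mean at most $C_0$. Hoeffding's inequality shows that a row is bad with probability at most $\exp(-2R/n_0^4) = \exp(-2n_0^6)$. Hence at least $n_0^5$ rows are bad for $S$ with probability at most
    $$ \left(R^2 e^{-2n_0^6}\right)^{n_0^5} \leq e^{-n}. $$
    So, with probability at least $1 - (2/e)^n$, every $S$ has fewer than $n_0^5$ bad rows. Assume that this is the case.

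    Fix $S$. Call its bad rows and the all-ones row \emph{special}. Let $a_r$ be the vector of values $\chi^r(U)$ over special rows $U$. Then $\|a_r\|_2^2 \leq n_0^7 \leq R$. Apply the Gram--Schmidt walk to the vectors $v_r := (e_r, a_r/\sqrt R)/\sqrt2$, and let $\chi := \sum_r \tau_r\chi^r$.

    For each row $U$ we can write $\chi(U) = q^\T W$ with $\|q\|_2^2 \leq 2(C_0+1)R$. For a special row we use its own coordinate of $W$, and for any other row we use the first $R$ coordinates. By \eqref{eq:gsw}, $\Pr[|\chi(U)| > t] \leq 2\exp(-\Omega(t^2/R))$. A union bound over the $R^2+1$ rows gives a coloring of $S$ for which all row sums are $O(\sqrt{R\ln R})$.
\end{proof}

The next lemma is the rounding argument of Lov\'asz, Spencer, and Vesztergombi \cite{LSV}, with the weight taken into account.

\begin{lemma} \label{lem:lsv}
    For every $\{0,1\}$-matrix $A$, we have $\beta(A,\one) \leq \herdisc(A)$.
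\end{lemma}

\begin{proof}
    Let $x \in [0,1]^n$, and suppose first that all coordinates are multiples of $2^{-i}$ for some $i \geq 1$. Let $\chi$ be a best coloring of the set of coordinates that are odd multiples of $2^{-i}$. Both points $x \pm 2^{-i}\chi$ lie in $[0,1]^n$, and their coordinates are multiples of $2^{-i+1}$. One of them has weight at least $w^\T x$. Repeating this step, we reach an integral $y$ with $w^\T y \geq w^\T x$ and $\|A(y-x)\|_\infty \leq \herdisc(A)$. The case of general $x$ follows by taking limits, as there are finitely many choices of $y$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:disc}]
    Fix a matrix $A'$ for which the conclusions of Lemmas~\ref{lem:lower} and~\ref{lem:upper} hold. Let $A$ consist of the rows of $A'$ and their complements. It has $2R^2 \leq 2n^2$ rows, and $n = n_0^{11} \leq (L^L/\varepsilon)^{O(L)}$. Each complementary row is a difference of two rows of $A''$. Therefore
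    $$ \herdisc(A) = O(\sqrt{R\ln R}), \qquad \disc(A\diag(d)) = \Omega(\sqrt{LR\ln R}), $$
    which proves Theorem~\ref{thm:disc}. By Lemma~\ref{lem:lsv}, also $\beta(A,\one) + 1 = O(\sqrt{R\ln R})$.

    Now let $w := d$, and give each row $U$ the capacity $\max\{2, d(U)/2\}$. Then $d_{\max} \leq 2 \leq b_{\min}$, and $x = \one/2$ is feasible in \eqref{eq:lp}. Suppose that $y \in \{0,1\}^n$ has weight at least the LP optimum and violates the capacities by at most $\beta d_{\max}$. Put $z := \diag(d)(2y - \one)$.

    The weight bound gives $z([n]) \geq 0$. The capacity bounds give $z(U) \leq 4+4\beta$ for every row $U$. The complement of $U$ is also a row, so $z(U) \geq -(4+4\beta)$. Hence $4+4\beta \geq \disc(A\diag(d))$, and $\beta(A,d) = \Omega(\sqrt{LR\ln R})$.

    Finally, take $\varepsilon = 1$. Then $\log n = O(L^2\log L)$ and $n \geq L$, so $\sqrt L = \Omega((\log n/\log\log n)^{1/4})$.
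\end{proof}

\section{Upper Bound by Iterative Rescaling} \label{sec:upper}

In this section, $\beta := \beta(A,\one)$. We first restate the unit-demand guarantee as a randomized rounding.

\begin{lemma} \label{lem:marginals}
    For every $x \in [0,1]^n$, there is a random $y \in \{0,1\}^n$ with $\EE y = x$ that always satisfies $Ay \leq Ax + \beta\one$.
\end{lemma}

\begin{proof}
    The set of all $y \in \{0,1\}^n$ with $Ay \leq Ax + \beta\one$ is downward closed. If $x$ were outside its convex hull, some $w \geq 0$ would satisfy $w^\T y < w^\T x$ for all such $y$. This contradicts the definition of $\beta$ for the capacities $b = Ax$.
\end{proof}

Partition the items into \emph{classes}, and give each class a \emph{scale} $s$ such that its demands lie in $[s,(1+\varepsilon)s]$. For the second part of Theorem~\ref{thm:upper}, we use one class with scale $d_{\min}$. For the first part, we take $\varepsilon = 1/2$ and the scales $(2/3)^i d_{\max}$ for $i \geq 1$. The sum $\Sigma$ of the scales is at most $d_{\max}$ and $2d_{\max}$, respectively.

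Algorithm~\ref{alg:rescale} repeatedly rounds each class as though its demands were equal to the scale. Each round leaves a much smaller fractional remainder. We write $\bar x$ for a nearest integral point to $x$, and put $\mu(x) := \|x - \bar x\|_1$.

\begin{algorithm}[ht]
    \caption{Iterative rescaling.}
    \label{alg:rescale}
    \KwIn{an optimal solution $x^\star$ of \eqref{eq:lp}, the classes, and $r := \lceil 5\log n/\log(1/\varepsilon)\rceil$.}
    \KwOut{a random $y \in \{0,1\}^n$.}
    Obtain $x^0$ from $x^\star$ by raising every coordinate that is at least $1-1/n$ to $1$. Set $x \leftarrow x^0$. \\
    \For{$r$ rounds}{
        \ForEach{class, with scale $s$}{
            Let $\tilde x_j := \bar x_j + (d_j/s)(x_j - \bar x_j)$ on the class, and $\tilde x_j := 0$ elsewhere. \\
            Round $\tilde x$ to $\tilde y$ by Lemma~\ref{lem:marginals}. \\
            Set $x_j \leftarrow \bar x_j + (s/d_j)(\tilde y_j - \bar x_j)$ on the class.
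        }
    }
    Set $y \leftarrow \bar x$ if $\mu(x) \leq 1$, and $y \leftarrow \lfloor x^0 \rfloor$ otherwise. \label{line:integral} \\
    Set one uniformly random coordinate of $y$ to $1$. \label{line:extra} \\
    \Return{$y$}
\end{algorithm}

Since $1 \leq d_j/s \leq 2$, both $\tilde x$ and the updated $x$ lie in $[0,1]^n$. Integral coordinates of $x$ never change.

\begin{lemma} \label{lem:capacity}
    The output of Algorithm~\ref{alg:rescale} always satisfies $A\diag(d)\,y \leq b + (r\beta\Sigma + 3d_{\max})\one$.
\end{lemma}

\begin{proof}
    The update of one class changes $\diag(d)\,x$ by exactly $s(\tilde y - \tilde x)$. It therefore raises the load of each row by at most $s\beta$. The first line of the algorithm, the passage from $x$ to $\bar x$ when $\mu(x) \leq 1$, and line~\ref{line:extra} each add at most $d_{\max}$. If $\mu(x) > 1$, then line~\ref{line:integral} gives $y \leq x^0$.
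\end{proof}

\begin{lemma} \label{lem:weight}
    The output of Algorithm~\ref{alg:rescale} satisfies $\EE y \geq x^\star$.
\end{lemma}

\begin{proof}
    Each update preserves the expectation of $x$. A coordinate $j$ has $\tilde y_j \neq \bar x_j$ with probability $(d_j/s)|x_j - \bar x_j|$. In that case its new value is within $1 - s/d_j$ of an integer, and otherwise its new value is an integer. So each round multiplies $\EE\mu(x)$ by at most $\varepsilon$. After $r$ rounds, $\EE x = x^0$ and $\EE\mu(x) \leq n\varepsilon^r \leq n^{-4}$.

    By Markov's inequality, the vector $y$ of line~\ref{line:integral} satisfies
    $$ \EE\|y - x\|_1 \leq \EE\mu(x) + n\Pr[\mu(x) > 1] \leq 2n^{-3}. $$
    If $x^0_j = 1$, then $y_j = 1$. Otherwise $x^0_j < 1-1/n$, and so $\Pr[y_j = 0] \geq 1/n - 2n^{-3}$. Line~\ref{line:extra} then raises $\EE y_j$ by at least $n^{-2} - 2n^{-4}$, which is at least $2n^{-3}$ for $n \geq 3$. Hence $\EE y \geq x^0 \geq x^\star$.
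\end{proof}

By Lemma~\ref{lem:weight}, some output has weight at least $w^\T x^\star$. With Lemma~\ref{lem:capacity}, this proves Theorem~\ref{thm:upper}.

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
    If $\log(1/\varepsilon_n) = \Omega(\log n)$, then $T_n$ is bounded by Theorem~\ref{thm:upper}. Otherwise $\log(1/\varepsilon_n)/\log n$ tends to $0$ along a subsequence. For every fixed $L$, we then have $(L^L/\varepsilon_n)^{CL} \leq n$ for all large $n$ in the subsequence. Theorem~\ref{thm:main} gives $T_n \geq c\sqrt L$ for these $n$, so $T_n$ is unbounded.
\end{proof}

\end{document}
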